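\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,url,hyperref}

\title{Existence and Angle-Dependent Creation Rate of the Bohm--Bell Process for Dirac Particles at a Point Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sB}{\mathscr{B}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vj}{\boldsymbol{j}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vx}{\boldsymbol{x}}
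\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\vsigma}{\boldsymbol{\sigma}}
\newcommand{\vomega}{\boldsymbol{\omega}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}\newtheorem{rmk}{Remark}

\begin{document}
\maketitle

\begin{abstract}
An interior-boundary condition allows a point source with a strong Coulomb field to create and annihilate a Dirac particle. Henheik and Tumulka described, without proof of existence, a Bohmian jump process for this model when the wave function lies in a single angular momentum sector. We prove that such a process exists, is $|\psi_t|^2$-distributed, and is unique in law, for every wave function in the domain of the Hamiltonian and with any bounded external potential. We also prove that the particle spirals into and out of the source under the exact, time-dependent equation of motion. Outside the single sector, the creation law has new features. The rate depends on the polar angle of emission, and the source can emit in some directions while it absorbs in others. Moreover, the rate is not given by the positive part of the radial current at the source: the current must first be averaged over the azimuth.

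\medskip

\noindent Key words: Bohmian mechanics; interior-boundary condition; Bell's jump process; global existence; Dirac--Coulomb operator.
\end{abstract}

\section{Introduction}

Particle creation at a point usually makes a Hamiltonian ultraviolet divergent. One remedy is an interior-boundary condition (IBC), which ties the singularity of the wave function at the source to its value in the sector with one particle less \cite{TT21,LSTT18}. For Dirac particles in three dimensions, self-adjoint Hamiltonians of this kind were found by Henheik and Tumulka \cite{HT20}.

The Bohmian description of such a model is a \emph{Bohm--Bell process} \cite{Bell86,DGTZ04}, in which deterministic motion is interrupted by jumps that change the particle number. For point sources with IBCs, these processes were set up in \cite{bohmibc} for the Schr\"odinger equation, in \cite{HT22} for the Hamiltonians of \cite{HT20}, and in \cite{HPT24} for the Dirac equation at a naked singularity. These three constructions are heuristic. Existence theorems are available for Bohmian motion with smooth wave functions and no creation \cite{BDGPZ95,TT05} and for Bell's process on a lattice \cite{GT05}, but to our knowledge not for any point source in three dimensions. Here we prove one for the model of \cite{HT20,HT22} and determine the creation rate on the whole domain of the Hamiltonian.

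The Hilbert space is $\Hilbert=\CCC\oplus L^2(\RRR^3,\CCC^4)$, with elements $\psi=(\psi^{(0)},\psi^{(1)})$. We set $\hbar=c=1$ and write $\vx=r\vomega$, where $\vomega\in\SSS^2$ has polar angle $\vartheta$ and azimuth $\varphi$. For $\vx\ne\vzero$, the Hamiltonian $H$ acts on $\psi^{(1)}$ as
\be\label{H1}
H_1=-\I\valpha\cdot\nabla+m\beta+\frac qr+V(\vx)\,,\qquad \frac{\sqrt3}{2}<|q|<1\,,
\ee
where $m\in\RRR$ and $V$ is a bounded measurable function with values in the Hermitian matrices. (In \cite{HT20,HT22}, $V=0$.) We put $B:=\sqrt{1-q^2}\in(0,\frac12)$. Throughout, $\psi_0$ is a unit vector in the domain $D$ of $H$, $\psi_t=\E^{-\I Ht}\psi_0$, and
\be
p(t)=|\psi^{(0)}_t|^2\,,\qquad \rho=|\psi^{(1)}_t|^2\,,\qquad \vj=\psi_t^{(1)\dagger}\valpha\,\psi^{(1)}_t\,,\qquad \vv=\vj/\rho\,.
\ee
Note that $|\vv|\le1$. The configuration space is $\{\emptyset\}\cup(\RRR^3\setminus\{\vzero\})$. We identify the empty configuration $\emptyset$ with the point $\vzero$, so that the Born distribution becomes the probability measure
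\be
\Pi_t=p(t)\,\delta_{\vzero}+\rho(t,\vx)\,\D^3\vx
\ee
on $\RRR^3$. We look for a process $(Q_t)_{t\in\RRR}$ with the following properties.
\begin{itemize}
\item[(P1)] The paths are continuous in $\RRR^3$, so that creation and annihilation take place at the source. While $Q_t\neq\emptyset$, they are locally absolutely continuous and obey Bohm's equation \cite{Bohm53},
\be\label{guiding}
\frac{\D Q_t}{\D t}=\vv(t,Q_t)\quad\text{for almost every }t\,.
\ee
\item[(P2)] $Q_t$ has distribution $\Pi_t$ for every $t$ (equivariance).
\item[(P3)] The process is Markovian.
\item[(P4)] After each annihilation, the process stays at $\emptyset$ for a positive time.
\end{itemize}

The analysis in \cite{HT22} is confined to a subspace $\widehat D\subset D$ in which $\psi^{(1)}$ has the angular quantum numbers $(\tilde m_j,\tilde\kappa_j)$ that $H$ couples to the vacuum. There, the trajectories near the source are computed after freezing the time dependence of $\vv$, and an isotropic creation rate is inferred from a heuristic balance of probability. A rigorous treatment is left open, as is the question whether any model has an angle-dependent rate. Our results are as follows.

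\emph{Existence and uniqueness} (Theorem~\ref{thm:process}). For every $\psi_0\in D$, exactly one law of a process satisfies (P1)--(P4). The expected number of jumps in a bounded time interval is finite.

\emph{Trajectories} (Theorem~\ref{thm:traj}). Almost surely, at each time $t_0$ of creation or annihilation, the solution of the exact equation \eqref{guiding} has a limiting polar angle $\vartheta_0$, while $r\sim\mathrm{const}\,|t-t_0|^{1/(1-2B)}$ and $\varphi\sim\mathrm{const}\,r^{-2B}$. This proves the spiral picture of \cite{HT22} and extends it to all of $D$.

\emph{Creation rate} (Theorem~\ref{thm:process}). The rate of creation with limiting polar angle in $\D\vartheta_0$ is $\sigma_t(\vartheta_0)\,\D\vartheta_0$, where
\be\label{rate}
\sigma_t(\vartheta_0)=\frac{4(1+q)}{|\psi_t^{(0)}|^2}\Bigl[-B\,\Im(c_-^*c_+)+q\,\sgn(\tilde m_j)\,\Re(c_-^*c_+')\cos\vartheta_0\Bigr]^+\sin\vartheta_0
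\ee
and $[x]^\pm=\max\{\pm x,0\}$. Here $c_\pm$ are the short-distance coefficients of $\psi_t$ in the sector $(\tilde m_j,\tilde\kappa_j)$, and $c_+'$ is that of the sector $(\tilde m_j,-\tilde\kappa_j)$. For $V=0$, the latter sector is not coupled to the vacuum at all, yet it enters the rate by interference. Angle dependence therefore occurs already in the model of \cite{HT22}. Table~\ref{tab} summarizes the comparison.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|r|c|c|}
\hline
&\cite{HT22}&here\\\hline\hline
wave functions&$\widehat D$, $V=0$&all of $D$, $V$ bounded\\\hline
velocity field near the source&frozen at $t_0$&exact\\\hline
existence, equivariance, uniqueness&heuristic&proved\\\hline
distribution of $\cos\vartheta_0$&uniform&given by \eqref{rate}\\\hline
creation and annihilation rates&never both positive&can both be positive\\\hline
\end{tabular}
\end{center}
\caption{Comparison with the earlier treatment of the same model.}
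\label{tab}
\end{table}

Several tools are borrowed. We obtain trajectories from Ambrosio's superposition principle \cite{AGS08}, and their uniqueness from a maximal function estimate in the manner of Crippa and De Lellis \cite{CDL08}; see also \cite{BCD21}. As in Teufel and Tumulka \cite{TT05}, we control a quantity along the trajectories by bounding its expected variation. The proof of non-explosion adapts that of Georgii and Tumulka \cite{GT05}. The main new step is at the source. There the expected variation of $\cos\vartheta$ is in general infinite, and the flux through small spheres overcounts the created particles. We remove both defects by corrections of the coordinates, as in first-order averaging \cite{SVM07}, constructed so that H\"older continuity of the short-distance coefficients suffices.

Section~\ref{sec:H} describes $H$ and proves this H\"older continuity. Section~\ref{sec:j} expands the current and introduces the corrected coordinates. Section~\ref{sec:Q} treats the trajectories, Section~\ref{sec:process} the jump process, and Section~\ref{sec:conclusion} lists what remains open.

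\section{The Hamiltonian}
\label{sec:H}

We use the standard representation, in which
\[
\valpha=\begin{pmatrix}0&\vsigma\\\vsigma&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma^5=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and abbreviate $\sigma_{\ve}:=\ve\cdot\vsigma$ for $\ve\in\RRR^3$. The numbers $y_\pm:=1+q\pm B$ satisfy $(1\pm B)y_\mp=qy_\pm$ and
\be\label{y}
y_+y_-=2q(1+q)\,,\quad y_+^2+y_-^2=4(1+q)\,,\quad y_+^2-y_-^2=4B(1+q)\,.
\ee
For $\eta\in\CCC^2$, define
\be\label{fdef}
f^\pm_\eta(\vomega):=\frac1{\sqrt{4\pi}}\begin{pmatrix}\I\,y_\mp\,\sigma_{\vomega}\eta\\-y_\pm\,\eta\end{pmatrix}.
\ee
Since $\vsigma\cdot\nabla(r^s\eta)=sr^{s-1}\sigma_{\vomega}\eta$ and $\vsigma\cdot\nabla(r^s\sigma_{\vomega}\eta)=(s+2)r^{s-1}\eta$, the functions $r^{-1\pm B}f^\pm_\eta$ are annihilated by $-\I\valpha\cdot\nabla+q/r$ for $r>0$. So are the functions $r^{-1\pm B}\gamma^5f^\pm_\eta$, because $\gamma^5$ commutes with $\valpha$.

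Let $H_1^{\min}$ be the closure of $H_1$ on $C_c^\infty(\RRR^3\setminus\{\vzero\},\CCC^4)$, and let $H_1^{\max}$ be its adjoint. Let $W^{1,2}$ be the Sobolev space $W^{1,2}(\RRR^3,\CCC^4)$. Fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The following fact is known \cite{ELS19,GM19}; we recall a short proof.

\begin{lem}\label{lem:domain}
The domain of $H_1^{\min}$ is $W^{1,2}$, and its graph norm is equivalent to the Sobolev norm. The domain of $H_1^{\max}$ is the direct sum of $W^{1,2}$ and the eight-dimensional space spanned by the functions $\chi r^{-1\pm B}f_\eta^\pm$ and $\chi r^{-1\pm B}\gamma^5f^\pm_\eta$.
\end{lem}

\begin{proof}
We may drop the bounded term $m\beta+V$. In the partial wave with spin-orbit number $\kappa\in\mathbb{Z}\setminus\{0\}$, the radial operator \cite[Thm.~4.14]{Tha92} maps $r^su$, with $u\in\CCC^2$, to
\[
r^{s-1}\begin{pmatrix}q&\kappa-s\\\kappa+s&q\end{pmatrix}u\,.
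\]
The determinant is $s^2-(\kappa^2-q^2)$. Since $\kappa^2-q^2\neq\frac14$, its modulus on the line $\Re\,s=\frac12$ is at least a constant times $(|s|+|\kappa|)^2$. So the inverse matrix is bounded on that line, uniformly in $\kappa$. Plancherel's theorem for the Mellin transform gives $\|w/r\|\le C\|H_1w\|$, and thus $\|\nabla w\|\le C\|H_1w\|$, for all $w\in C_c^\infty(\RRR^3\setminus\{\vzero\},\CCC^4)$. Hardy's inequality $\|w/r\|\le2\|\nabla w\|$ gives the converse bound, and these $w$ are dense in $W^{1,2}$.

The deficiency indices of $H_1^{\min}$ are $(4,4)$ \cite{Gal17}, so $W^{1,2}$ has codimension $8$ in the maximal domain. The listed functions belong to that domain. By Hardy's inequality, no nonzero linear combination of them lies in $W^{1,2}$.
\end{proof}

The Hamiltonians of \cite{HT20} are labeled by $\tilde m_j=\pm\frac12$, $\tilde\kappa_j=\pm1$, $g\in\CCC\setminus\{0\}$, and real $a_1,\dots,a_4$ with $a_1a_4-a_2a_3=4B(1+q)$. Let $\xi\in\CCC^2$ be the standard basis vector with $\sigma_3\xi=\sgn(\tilde m_j)\xi$. For $\tilde\kappa_j=1$, the domain $D$ consists of those $\psi$ for which
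\be\label{short}
\psi^{(1)}=\chi(r)\Bigl[c_-f^-_\xi\,r^{-1-B}+\bigl(f^+_\eta+\gamma^5f^+_{\eta'}\bigr)r^{-1+B}\Bigr]+w
\ee
with $c_-\in\CCC$, $\eta,\eta'\in\CCC^2$, $w\in W^{1,2}$, and which obey the IBC
\be\label{IBC}
a_1c_-+a_2c_+=g\,\psi^{(0)}\,,\qquad\text{where}\quad c_+:=\xi^\dagger\eta\,.
\ee
We also set $c_+':=\xi^\dagger\eta'$. The operator acts as
\be\label{action}
(H\psi)^{(0)}=g^*(a_3c_-+a_4c_+)\,,\qquad (H\psi)^{(1)}=H_1^{\max}\psi^{(1)}\,.
\ee
It is self-adjoint by \cite[Thm.~6 and Rem.~3]{HT20}, as bounded symmetric perturbations preserve self-adjointness.

The case $\tilde\kappa_j=-1$ arises by multiplying the bracket in \eqref{short} by $\gamma^5$.\footnote{The profiles printed in \cite{HT20,HT22} agree with \eqref{fdef} for $\kappa_j=1$. The same coefficients are used there for $\kappa_j=-1$, where the zero-energy solutions are instead $r^{-1\pm B}\gamma^5f^\pm_\eta$. This is why $\tilde\kappa_j$ does not appear in our formula for the sense of rotation.} The map $\psi^{(1)}\mapsto\gamma^5\psi^{(1)}$ leaves $\rho$ and $\vj$ unchanged and replaces $m,V$ by $-m,\gamma^5V\gamma^5$. It therefore suffices to treat $\tilde\kappa_j=1$.

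Let $\|\psi\|_D:=\|\psi\|+\|H\psi\|$, a norm that the time evolution preserves. By Lemma~\ref{lem:domain},
\be\label{apriori}
|c_-|+|\eta|+|\eta'|+\|w\|_{W^{1,2}}+\|w/r\|\le C\|\psi\|_D\,.
\ee
From now on, $c_-,\eta,\eta',w$ refer to $\psi_t$, and constants may depend on $H$ and $\psi_0$.

\begin{lem}\label{lem:holder}
The functions $c_-(t),\eta(t),\eta'(t)$ are bounded and H\"older continuous with exponent $\frac12-B$.
\end{lem}

\begin{proof}
Boundedness follows from \eqref{apriori}. Let $\varepsilon=|t-s|\le1$, and let $\Delta$ denote the difference between the values at times $t$ and $s$. Then $\|\Delta\psi\|\le\varepsilon\|H\psi_0\|$. The bracket in \eqref{short}, regarded as a function on $\{\frac12<r<1\}$, depends linearly and injectively on $(c_-,\eta,\eta')$. Scaling to the shell $\{\varepsilon/2<r<\varepsilon\}$ gives
\begin{align*}
\varepsilon^{\frac12-B}|\Delta c_-|+\varepsilon^{\frac12+B}\bigl(|\Delta\eta|+|\Delta\eta'|\bigr)
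&\le C\|\Delta\psi^{(1)}-\Delta w\|_{L^2(\varepsilon/2<r<\varepsilon)}\\
&\le C\bigl(\|\Delta\psi\|+\varepsilon\|\Delta w/r\|\bigr)\le C\varepsilon\,.\qedhere
\end{align*}
\end{proof}

\section{The Current}
\label{sec:j}

We introduce the constants $N:=(1+q)/\pi$ and $\Omega:=-q\,\sgn(\tilde m_j)$, and the functions of time
\be\label{Abd}
A:=-2B\,\Im(c_-^*c_+)\,,\quad \vb:=2q\,\Re(c_-^*\,\xi^\dagger\vsigma\eta')\,,\quad \vd:=-2\,\Re(c_-^*\,\xi^\dagger\vsigma\eta)\,.
\ee
These functions are bounded and H\"older continuous by Lemma~\ref{lem:holder}, and they vanish whenever $c_-$ does. The third component of $\vb$ is $b_3=2q\,\sgn(\tilde m_j)\Re(c_-^*c_+')$.

\begin{prop}\label{prop:current}
Let $\Theta:=r^{-2+2B}+r^{-1-B}|w|+|w|^2$. Uniformly in $t\in\RRR$ and $0<r<1$,
\begin{subequations}
\begin{align}
\vj&=N\Omega|c_-|^2\,r^{-2-2B}\,\ve_3\times\vomega+Nr^{-2}\bigl[(A+\vb\cdot\vomega)\,\vomega+\vd\times\vomega\bigr]+O(\Theta)\,,\label{jexp}\\
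\rho&=N|c_-|^2\,r^{-2-2B}+O(r^{-2}+\Theta)\,.\label{rhoexp}
\end{align}
\end{subequations}
\end{prop}

\begin{proof}
Insert \eqref{short} into $\rho$ and $\vj$. Every product that contains $w$, or two factors $r^{-1+B}$, is $O(\Theta)$. The remaining cross terms in $\rho$ are $O(r^{-2})$. The other products are given by Lemma~\ref{lem:bilinear} below, together with $\xi^\dagger\vsigma\xi=\sgn(\tilde m_j)\ve_3$.
\end{proof}

\begin{lem}\label{lem:bilinear}
For all $\vomega\in\SSS^2$ and $\eta\in\CCC^2$, we have $|f^-_\xi|^2=N$ and
\begin{align*}
f_\xi^{-\dagger}\valpha\,f^-_\xi&=-qN\,(\xi^\dagger\vsigma\xi)\times\vomega\,,\\
f_\xi^{-\dagger}\valpha\,f^+_\eta&=N\bigl[\I B\,(\xi^\dagger\eta)\,\vomega-(\xi^\dagger\vsigma\eta)\times\vomega\bigr]\,,\\
f_\xi^{-\dagger}\valpha\,\gamma^5f^+_\eta&=qN\,(\xi^\dagger\sigma_{\vomega}\eta)\,\vomega\,.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{fdef}, $4\pi|f^-_\xi|^2=y_+^2+y_-^2$. The components of the three left-hand sides along a vector $\ve$, multiplied by $4\pi$, are
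\[
\I y_+y_-\,\xi^\dagger[\sigma_{\vomega},\sigma_{\ve}]\xi\,,\qquad
\I\,\xi^\dagger\bigl(y_+^2\sigma_{\vomega}\sigma_{\ve}-y_-^2\sigma_{\ve}\sigma_{\vomega}\bigr)\eta\,,\qquad
y_+y_-\,\xi^\dagger\bigl(\sigma_{\vomega}\sigma_{\ve}\sigma_{\vomega}+\sigma_{\ve}\bigr)\eta\,.
\]
Now use \eqref{y} and the identities $\sigma_{\vomega}\sigma_{\ve}=\vomega\cdot\ve+\I\,\ve\cdot(\vsigma\times\vomega)$ and $\sigma_{\vomega}\sigma_{\ve}+\sigma_{\ve}\sigma_{\vomega}=2\,\vomega\cdot\ve$.
\end{proof}

The identification of $\emptyset$ with $\vzero$ is useful because it removes the source term from the continuity equation.

\begin{prop}\label{prop:continuity}
With $\vv(t,\vzero):=\vzero$, the equation $\partial_t\Pi_t+\nabla\cdot(\vv\,\Pi_t)=0$ holds on all of $\RRR\times\RRR^3$ in the sense of distributions. Moreover,
\be\label{pdot}
\dot p=8B(1+q)\,\Im(c_-^*c_+)=-4\pi NA\,.
\ee
\end{prop}

\begin{proof}
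For real $\zeta\in C_c^\infty(\RRR^3)$, let $\hat\zeta\psi:=(\zeta(\vzero)\psi^{(0)},\zeta\psi^{(1)})$. The product of $\zeta-\zeta(\vzero)$ with the explicit part of \eqref{short} has gradient $O(r^{-1-B})$, so it lies in $W^{1,2}$. Thus $\hat\zeta$ multiplies each of $\psi^{(0)},c_-,\eta,\eta'$ by $\zeta(\vzero)$. It follows that $\hat\zeta D\subset D$ and $[H,\hat\zeta]\psi=(0,-\I(\valpha\cdot\nabla\zeta)\psi^{(1)})$. Hence
\[
\frac{\D}{\D t}\int\zeta\,\D\Pi_t=\I\bigl\langle\psi_t,[H,\hat\zeta]\psi_t\bigr\rangle=\int\vj\cdot\nabla\zeta\,\D^3\vx\,,
\]
which is the first claim. For the second, insert \eqref{IBC} and \eqref{action} into $\dot p=2\,\Im\bigl(\psi^{(0)*}(H\psi)^{(0)}\bigr)$.
\end{proof}

For a function $G(t,\vx)$, we write
\be
\sJ G:=\rho\,\partial_tG+\vj\cdot\nabla G\,,
\ee
so that $\sJ G/\rho$ is the derivative of $G$ along a solution of \eqref{guiding}. Fix any $\delta$ with
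\be\label{delta}
0<\delta<\min\{2B,\tfrac12-B\}\,.
\ee
We call a function $e(t,\vx)$ \emph{negligible} on a compact time interval $I$ if
\[
\int_I\int_{r<1}r^{-\delta}|e|\,\D^3\vx\,\D t<\infty\,,
\]
and we write $\simeq$ for equality up to a negligible function. The functions $r^{-3+2B}$ and $r^{-5/2-B}$ are negligible. So is $\Theta/r$, by \eqref{apriori} and the Cauchy--Schwarz inequality, because $r^{-1-B-\delta}$ is square integrable over the unit ball. With $z:=\cos\vartheta$, Proposition~\ref{prop:current} therefore gives, on every $I$,
\be\label{raw}
\sJ\log r\simeq Nr^{-3}(A+\vb\cdot\vomega)\,,\qquad \sJ z\simeq-Nr^{-3}(\ve_3\times\vomega)\cdot\vd\,.
\ee
The terms of \eqref{raw} that depend on $\varphi$ are not integrable at $r=0$. However, they oscillate under the fast rotation generated by the first term of \eqref{jexp}, and this allows us to remove them.

\begin{prop}\label{prop:coords}
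Let $I$ be a compact interval on which $c_-\ne0$, and set
\be\label{kdef}
k(t,z):=\frac{A(t)+b_3(t)z}{|c_-(t)|^2}\,.
\ee
There are smooth functions $Z=z+O(r^{2B})$ and $L=\log r+O(r^{2B})$ on $\RRR\times(\RRR^3\setminus\{\vzero\})$ such that, on $I$,
\be\label{ZL}
\sJ Z\simeq0\,,\qquad \sJ L\simeq Nr^{-3}(A+b_3z)\simeq\rho\,r^{2B-1}k(t,z)\,.
\ee
\end{prop}

\begin{proof}
Let $\vh:I\to\RRR^3$ be H\"older continuous with exponent $\frac12-B$, and extend it by constants to $\RRR$. We smooth it on the time scale $r$ by setting $\vh_r(t):=\int\vh(t-rs)\,\phi(s)\,\D s$, where $\phi\in C_c^\infty(\RRR)$ has integral $1$. Then
\[
|\vh_r-\vh|\le Cr^{\frac12-B}\,,\qquad |\partial_t\vh_r|+|\partial_r\vh_r|\le Cr^{-\frac12-B}\,.
\]
Consider $G_{\vh}:=r^{2B}\,\vh_r(t)\cdot\vomega$ for $r<1$. By \eqref{rhoexp}, $\rho\,\partial_tG_{\vh}=O(r^{-5/2-B}+\Theta/r)$, which is negligible. Since $\nabla G_{\vh}=O(r^{2B-1})$, all terms of \eqref{jexp} except the first contribute negligibly to $\vj\cdot\nabla G_{\vh}$. The first term is tangent to the spheres and contributes $N\Omega|c_-|^2r^{-3}(\ve_3\times\vomega)\cdot\vh_r$. Replacing $\vh_r$ by $\vh$ changes this by $O(r^{-5/2-B})$. Thus
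\be\label{corrector}
\sJ G_{\vh}\simeq N\Omega|c_-|^2\,r^{-3}\,(\ve_3\times\vomega)\cdot\vh\,.
\ee
Now define
\[
Z:=z+G_{\vh}\ \text{ with }\ \vh=\frac{\vd}{\Omega|c_-|^2}\,,\qquad
L:=\log r+G_{\vh}\ \text{ with }\ \vh=\frac{\vb\times\ve_3}{\Omega|c_-|^2}\,.
\]
Since $(\ve_3\times\vomega)\cdot(\vb\times\ve_3)=b_3z-\vb\cdot\vomega$, adding \eqref{corrector} to \eqref{raw} gives the first two relations in \eqref{ZL}. The third follows from \eqref{rhoexp}.
\end{proof}

\section{The Trajectories}
\label{sec:Q}

A function in $D$ need not be continuous, so we have to specify $\vv$ pointwise. Call $(t,\vx)$ \emph{good} if $\vx\ne\vzero$ is a Lebesgue point of $\psi^{(1)}_t$ and the Lebesgue value there is nonzero. At good points we compute $\vv$ from that value, and elsewhere we put $\vv=\vzero$. We also define
\be
M(t,\vx):=\frac{1}{|\psi_t^{(1)}(\vx)|}\ \sup_{0<s\le|\vx|/2}\ \frac{3}{4\pi s^3}\int_{|\vy-\vx|<s}|\nabla\psi^{(1)}_t(\vy)|\,\D^3\vy
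\ee
at good points, and $M:=\infty$ elsewhere. Both $\vv$ and $M$ are Borel functions.

A \emph{trajectory} is a continuous curve $X:\RRR\to\RRR^3$ that is nonzero exactly on a nonempty interval $(t_c,t_a)$, its \emph{lifetime}, and is a locally absolutely continuous solution of \eqref{guiding} there. The creation time $t_c$ and the annihilation time $t_a$ may be infinite. We call $X$ \emph{regular} if $M(t,X(t))$ is locally integrable on $(t_c,t_a)$. (For a $C^1$ wave function, this holds for every trajectory that avoids the nodes.) The set $\sT$ of trajectories and the subset of regular ones are Borel sets in $C(\RRR,\RRR^3)$, since the defining conditions can be tested on intervals with rational endpoints.

\begin{thm}\label{thm:traj}
Let $\psi_0\in D$ be a unit vector.
\begin{itemize}
\item[(a)] Two regular trajectories that pass through the same $(t,\vx)$ with $\vx\neq\vzero$ are equal. There is exactly one measure $\mu$ on $\sT$ such that
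\be\label{marginal}
\mu\bigl(t_c<t<t_a,\ X(t)\in\D^3\vx\bigr)=\rho(t,\vx)\,\D^3\vx\quad\text{for every }t\,,
\ee
and $\mu$-almost every trajectory is regular.
\item[(b)] For $\mu$-almost every trajectory and each finite endpoint $t_0\in\{t_c,t_a\}$, we have $c_-(t_0)\neq0$, and $z_0=\cos\vartheta_0:=\lim_{t\to t_0}\cos\vartheta(t)$ exists. The distributions of $(t_0,z_0)$ under $\mu$ at creation and at annihilation are, respectively,
\be\label{nu}
\nu_c=2\pi N\,[A+b_3z]^+\,\D t\,\D z\,,\qquad \nu_a=2\pi N\,[A+b_3z]^-\,\D t\,\D z
\ee
on $\RRR\times[-1,1]$.
\item[(c)] For $\mu$-almost every trajectory and each finite endpoint $t_0$, the number $k_0:=k(t_0,z_0)$ is positive if $t_0=t_c$ and negative if $t_0=t_a$. As $t\to t_0$ within the lifetime, with $\delta$ as in \eqref{delta},
\begin{subequations}\label{asymp}
\begin{align}
r(t)&=\bigl[(1-2B)\,k_0\,(t-t_0)\bigr]^{\frac1{1-2B}}\,\bigl(1+O(|t-t_0|^\delta)\bigr)\,,\label{rasymp}\\
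\vartheta(t)&=\vartheta_0+O(|t-t_0|^\delta)\,,\label{thetaasymp}\\
\varphi(t)&=-\frac{\Omega}{2Bk_0}\,r(t)^{-2B}\,\bigl(1+O(|t-t_0|^\delta)\bigr)\,.\label{phiasymp}
\end{align}
\end{subequations}
The implied constants depend on the trajectory.
\end{itemize}
\end{thm}

Thus the particle meets the source with radial speed zero and winds infinitely often around the $\ve_3$ axis, in the sense given by the sign of $\Omega$. The exponents are those found in \cite[Prop.~2]{HT22} for the frozen velocity field. For $b_3\ne0$, the prefactors vary with $\vartheta_0$.

The measure $\mu$ counts trajectories with their Born weights. It need not be finite, but it is $\sigma$-finite, since every lifetime contains a rational number. By Tonelli's theorem, every measure that satisfies \eqref{marginal} also satisfies
\be\label{fubini}
\int_{\sT}\mu(\D X)\int_{t_c}^{t_a}e(t,X(t))\,\D t=\iint\rho\,e\;\D^3\vx\,\D t
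\ee
for all Borel functions $e\ge0$. This identity turns the integral bounds of Section~\ref{sec:j} into statements about almost every trajectory.

\begin{proof}[Proof of Theorem~\ref{thm:traj}(a)]
We use two known facts. The first is the pointwise Sobolev inequality \cite{Haj96,CDL08}: at Lebesgue points $\vx,\vy$ of a Sobolev function $u$,
\[
|u(\vx)-u(\vy)|\le C|\vx-\vy|\bigl(\mathcal{M}|\nabla u|(\vx)+\mathcal{M}|\nabla u|(\vy)\bigr)\,,
\]
where $\mathcal M$ is the maximal function over balls of radius at most $2|\vx-\vy|$. The second is the superposition principle \cite[Thm.~8.2.1]{AGS08}: if a weakly continuous family of probability measures on $\RRR^3$ solves the continuity equation on a compact time interval with a bounded Borel velocity field, then it is the family of one-time distributions of a random absolutely continuous integral curve of that field.

\emph{Regular trajectories do not meet.} For nonzero $u,u'\in\CCC^4$,
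\[
\biggl|\frac{u^\dagger\valpha u}{|u|^2}-\frac{u'^\dagger\valpha u'}{|u'|^2}\biggr|\le2\,\biggl|\frac u{|u|}-\frac{u'}{|u'|}\biggr|\le\frac{4|u-u'|}{\max\{|u|,|u'|\}}\,.
\]
So, at good points with $|\vx-\vy|\le\frac14\min\{|\vx|,|\vy|\}$,
\be
|\vv(t,\vx)-\vv(t,\vy)|\le C\bigl(M(t,\vx)+M(t,\vy)\bigr)|\vx-\vy|\,.
\ee
By Gronwall's inequality, the set of times at which two regular trajectories agree is open in the intersection of their lifetimes. It is also closed there. If it is nonempty, the trajectories agree on the whole intersection, and by continuity their lifetimes coincide.

\emph{Existence of $\mu$.} By Proposition~\ref{prop:continuity}, the superposition principle applies to $\Pi_t$ on each interval $[n,n+1]$. We join the resulting random curves, taking them conditionally independent given their values at the integers. This gives a process with (P1) and (P2). An \emph{excursion} of such a process is its restriction to a component of $\{t:Q_t\neq\vzero\}$, extended by $\vzero$. Let $\mu(\sB)$ be the expected number of excursions in $\sB\subset\sT$. At most one excursion is alive at any time, so \eqref{marginal} follows from (P2).

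\emph{Uniqueness of $\mu$.} Let $\mu$ satisfy \eqref{marginal}, and let $U\subset\RRR^3\setminus\{\vzero\}$ be compact. The function $\rho M$ is $|\psi_t^{(1)}|$ times a local maximal function of $|\nabla\psi^{(1)}_t|$. The Cauchy--Schwarz inequality, the maximal inequality in $L^2$, and \eqref{apriori} therefore bound $\int_U\rho M\,\D^3\vx$ uniformly in $t$. By \eqref{fubini}, $\mu$-almost every trajectory is regular.

On the regular trajectories alive at time $t$, the continuous map $X\mapsto X(t)$ is injective. By the Lusin--Souslin theorem, it is a Borel isomorphism onto a Borel set, and we denote its inverse by $\vx\mapsto X^{t,\vx}$. Hence the restriction of $\mu$ to $\{t_c<t<t_a\}$ is the image of $\rho(t,\vx)\D^3\vx$ under this inverse. As $t$ runs through the rationals, this determines $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traj}(b)]
We count trajectories in the shells $\Sigma_n:=\{\E^{-2n}<r<\E^{-n}\}$. If $P$ is bounded and $e-r^{-3}P(t,\vomega)$ is integrable over $I\times\{r<1\}$, then
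\be\label{shell}
\lim_{n\to\infty}\frac1n\int_I\int_{\Sigma_n}e\;\D^3\vx\,\D t=\int_I\int_{\SSS^2}P\;\D^2\vomega\,\D t\,.
\ee

\emph{Step 1: the endpoints avoid the zeros of $c_-$.} Let $u\in C_c(\RRR)$ be nonnegative. In any neighborhood of a finite endpoint, a trajectory traverses $\Sigma_n$ for all large $n$, and $\log r$ changes by $n$ during the traversal. Thus
\be\label{crossing}
\sum_{t_0\text{ finite endpoint}}u(t_0)\le\liminf_{n\to\infty}\frac1n\int_{t_c}^{t_a}u(t)\,1_{\Sigma_n}(X(t))\,\Bigl|\frac{\D\log r}{\D t}\Bigr|\,\D t\,.
\ee
We integrate with respect to $\mu$ and use Fatou's lemma, \eqref{fubini}, \eqref{raw} and \eqref{shell}. The result is
\be\label{crude}
\int\mu(\D X)\sum_{t_0}u(t_0)\le N\int u(t)\int_{\SSS^2}|A+\vb\cdot\vomega|\,\D^2\vomega\,\D t\,.
\ee
So the finite endpoints have a bounded density, which vanishes wherever $c_-$ does. The open set $\{c_-\neq0\}$ is covered by the interiors $I^\circ$ of countably many intervals $I$ as in Proposition~\ref{prop:coords}. From now on we fix one of them and consider endpoints $t_0\in I^\circ$.

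\emph{Step 2: the polar angle converges.} If $\rho e$ is negligible, then by \eqref{fubini} the function $r^{-\delta}e$ is integrable near $t_0$ along almost every trajectory. Since $|\vv|\le1$, we have $r(t)\le|t-t_0|$, and therefore
\be\label{tail}
\int_{t_0}^te(s,X(s))\,\D s=O(|t-t_0|^\delta)\,.
\ee
For $e=\sJ Z/\rho$, this shows that $Z$ converges along the trajectory. As $Z-z=O(r^{2B})$, we obtain
\be\label{zlimit}
z(t)=z_0+O(|t-t_0|^\delta)\,.
\ee
In particular, the distributions $\nu_c$ and $\nu_a$ of $(t_0,z_0)$ are well defined, and they are locally finite by \eqref{crude}.

\emph{Step 3: an upper bound on $\nu_c+\nu_a$.} Let $u\ge0$ be continuous with compact support in $I^\circ\times[-1,1]$. During a traversal of $\Sigma_n$, the function $L$ changes by $n+o(1)$. In view of \eqref{zlimit}, the inequality \eqref{crossing} thus remains true with $L$ in place of $\log r$ and $u(t,z)$ in place of $u(t)$. Arguing as in Step 1, with \eqref{ZL} in place of \eqref{raw}, we find
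\be\label{sum}
\nu_c+\nu_a\le2\pi N\,|A+b_3z|\,\D t\,\D z\,.
\ee

\emph{Step 4: the difference $\nu_c-\nu_a$.} Let $u\in C^1_c(I^\circ\times\RRR)$ and $G:=\chi(2r)\,u(t,Z)$. Then $\sJ G$ is integrable over space-time, because $\sJ Z\simeq0$. Along almost every trajectory, $G$ tends to $u(t_0,z_0)$ at the finite endpoints. By \eqref{fubini},
\be\label{stokes}
\iint\sJ G\;\D^3\vx\,\D t=\int u\,\D\nu_a-\int u\,\D\nu_c\,.
\ee
To evaluate the left-hand side, let $\chi_n(r)$ be the continuous function that equals $0$ for $r\le\E^{-2n}$, equals $1$ for $r\ge\E^{-n}$, and is affine in $\log r$ in between. The product $\chi_nG$ is Lipschitz and has compact support away from $r=0$, so $\iint\sJ(\chi_nG)=0$ by Proposition~\ref{prop:continuity}. In other words,
\[
\iint\chi_n\,\sJ G\;\D^3\vx\,\D t=-\frac1n\int_I\int_{\Sigma_n}G\,\sJ\log r\;\D^3\vx\,\D t\,.
\]
Near the origin, $G=u(t,z)+O(r^{2B})$. By \eqref{raw} and \eqref{shell}, the right-hand side tends to $-N\iint u\,(A+\vb\cdot\vomega)\,\D^2\vomega\,\D t$. The left-hand side tends to that of \eqref{stokes}. Integrating over $\varphi$, we arrive at
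\be\label{difference}
\nu_c-\nu_a=2\pi N\,(A+b_3z)\,\D t\,\D z\,.
\ee
By \eqref{difference}, $\nu_c$ and $\nu_a$ are at least the positive and the negative part of the right-hand side, respectively. By \eqref{sum}, they cannot be larger. This proves \eqref{nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traj}(c)]
By \eqref{nu}, almost every endpoint has $|z_0|<1$ and a value $k_0\ne0$ of the stated sign. So \eqref{thetaasymp} follows from \eqref{zlimit}.

By \eqref{ZL}, along the trajectory we have $\dot L=r^{2B-1}k(t,z)+e$ with $\rho e$ negligible. Let $E(t)$ be the integral in \eqref{tail}, and put $Y:=\exp\bigl((1-2B)(L-E)\bigr)$. Then $Y=r^{1-2B}(1+O(|t-t_0|^\delta))$. Using Lemma~\ref{lem:holder} and \eqref{zlimit}, we get
\[
\dot Y=(1-2B)\,Y\,r^{2B-1}k(t,z)=(1-2B)\,k_0+O(|t-t_0|^\delta)\,.
\]
Since $Y\to0$ at $t_0$, integration yields \eqref{rasymp}.

For the azimuth, let $\tilde e:=\sin\vartheta\,(\dot\varphi-\Omega/r)=(j_\varphi-\Omega\rho\sin\vartheta)/(r\rho)$. By Proposition~\ref{prop:current}, $\rho\,r^{2B}\tilde e=O(\Theta/r)$. Hence $r^{2B-\delta}\tilde e$ is integrable near $t_0$ along almost every trajectory. Fix $t_1$ in the lifetime and close to $t_0$. Between $t$ and $t_1$, $\sin\vartheta$ is bounded away from zero, and $r$ is at least a constant times $r(t)$ by \eqref{rasymp}. Therefore
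\[
\varphi(t)=\varphi(t_1)+\Omega\int_{t_1}^t\frac{\D s}{r(s)}+O\bigl(r(t)^{\delta-2B}\bigr)\,.
\]
The leading term $r_*$ of \eqref{rasymp} satisfies $\D(r_*^{-2B})/\D t=-2Bk_0/r_*$. Inserting \eqref{rasymp} into the integral, and using $\delta<2B/(1-2B)$ and $r\le|t-t_0|$, we obtain \eqref{phiasymp}.
\end{proof}

\section{The Jump Process}
\label{sec:process}

\subsection{Definition}
\label{sec:def}

By \eqref{nu}, the creation and annihilation times have under $\mu$ the bounded continuous densities
\be\label{lambda}
\lambda_c(t)=2\pi N\int_{-1}^1[A+b_3z]^+\,\D z\,,\qquad \lambda_a(t)=2\pi N\int_{-1}^1[A+b_3z]^-\,\D z\,,
\ee
and \eqref{pdot} says that $\dot p=\lambda_a-\lambda_c$. Both densities vanish almost everywhere on $\{p=0\}$. Indeed, at a non-isolated zero of $t\mapsto\psi_t^{(0)}$ the derivative $-\I(H\psi_t)^{(0)}$ vanishes too, and then \eqref{IBC} and \eqref{action} force $c_-=0$. Consequently, $p>0$ at the finite endpoints of $\mu$-almost every trajectory.

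For $s\le t$, define
\be
S(s,t):=\exp\Bigl(-\int_s^t\frac{\lambda_c(t')}{p(t')}\,\D t'\Bigr)\quad\text{if $p>0$ on $[s,t]$}\,,
\ee
and $S(s,t):=0$ otherwise. Suppose that $p(s)>0$. From $\lambda_c\ge-\dot p$ we get $S(s,t)\le p(t)/p(s)$. So $S(s,\cdot)$ is continuous, even at the first zero of $p$ after $s$. It follows that the measure
\be\label{kernel}
K_s(\D X):=1_{\{t_c>s\}}\,\frac{S(s,t_c)}{p(t_c)}\,\mu(\D X)
\ee
satisfies $K_s(t_c\le t)=1-S(s,t)$ for all $t\geq s$.

The process with initial time $\tau$ is defined as follows. Choose $Q_\tau$ with distribution $\Pi_\tau$. If $Q_\tau=\vx\ne\emptyset$, follow the regular trajectory $X^{\tau,\vx}$ until it ends. Whenever the process starts at $\emptyset$ or arrives there at a time $s$, draw a new trajectory from $K_s$, wait at $\emptyset$ until its creation time, and then follow it. With the remaining probability $1-K_s(\sT)$, stay at $\emptyset$ forever. The laws of all these trajectories are absolutely continuous with respect to $\mu$. Hence they are almost surely regular, and $p(s)>0$ at each arrival.

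In terms of rates, \eqref{kernel} says that the process at $\emptyset$ jumps during $\D t$ onto a trajectory in $\sB$ with probability $\mu(\sB\cap\{t_c\in\D t\})/p(t)$. The total rate is $\lambda_c/p$. By \eqref{nu} and \eqref{Abd}, the rate for a limiting polar angle in $\D\vartheta_0$ is $\sigma_t(\vartheta_0)\D\vartheta_0$ with $\sigma_t$ as in \eqref{rate}.

\subsection{Equivariance and Uniqueness}

\begin{thm}\label{thm:process}
For every unit vector $\psi_0\in D$, there is a process $(Q_t)_{t\in\RRR}$ with the properties (P1)--(P4), and its law is unique. On each interval $[\tau,\infty)$ it is the process of Section~\ref{sec:def}; in particular, its creation rate is \eqref{rate}. The expected numbers of creations and annihilations in $[s,t]$ are $\int_s^t\lambda_c$ and $\int_s^t\lambda_a$. Almost surely, \eqref{asymp} holds at every one of these events.
\end{thm}

\begin{proof}
\emph{Existence.} We first note that, for $t\ge\tau$,
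\be\label{duhamel}
p(t)=p(\tau)S(\tau,t)+\int_\tau^t\lambda_a(s)S(s,t)\,\D s\,.
\ee
If $p(t)=0$, both sides vanish. Otherwise, integrate $\partial_s[p(s)S(s,t)]=\lambda_a(s)S(s,t)$ up to $t$, starting from the last zero of $p$ in $[\tau,t]$, or from $\tau$ if there is none.

Consider the process of Section~\ref{sec:def}. Let $\mu_0$ be the restriction of $\mu$ to $\{t_c<\tau<t_a\}$, which is the sub-probability law of the initial trajectory. For $n\ge1$, let $\mu_n$ be that of the $n$-th created trajectory. Let $p_n(t)$ be the probability of being at $\emptyset$ at time $t$ after exactly $n$ creations. By construction,
\begin{align*}
p_n(t)&=1_{\{n=0\}}\,p(\tau)S(\tau,t)+\int_{\{t_a\le t\}}S(t_a,t)\,\mu_n(\D X)\,,\\
\mu_{n+1}(\D X)&=1_{\{t_c>\tau\}}\,\frac{p_n(t_c)}{p(t_c)}\,\mu(\D X)\,.
\end{align*}
Suppose that $\mu_0+\dots+\mu_n\le1_{\{t_a>\tau\}}\mu$, as is true for $n=0$. The first line and \eqref{duhamel} give $p_0+\dots+p_n\le p$. The second line then gives $\mu_1+\dots+\mu_{n+1}\le1_{\{t_c>\tau\}}\mu$, so the hypothesis holds for $n+1$. By induction,
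\[
\sum_n\mu_n\le\mu\,,\qquad\sum_np_n\le p\,.
\]
The expected number of creations in $[\tau,t]$ is thus at most $\int_\tau^t\lambda_c<\infty$. So the jumps do not accumulate, and $Q_t$ is defined for all $t\ge\tau$. The same two inequalities show that the law of $Q_t$ is bounded above by $\Pi_t$. Both are probability measures, so they are equal. This is (P2), while (P1) and (P4) hold by construction.

For (P3), condition on the history up to time $s$. If $Q_s=\vx\neq\emptyset$, the current trajectory is $X^{s,\vx}$ by Theorem~\ref{thm:traj}(a). If the process has been at $\emptyset$ since time $s'\le s$, the next trajectory has conditional law $K_s$, because $S(s',t)=S(s',s)S(s,t)$. In both cases, the future is that of the process started from $Q_s$ at time $s$. Together with (P2), this also shows that the laws for different initial times are consistent. Kolmogorov's extension theorem yields a process on $\RRR$.

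\emph{Uniqueness.} Let $Q$ be any process with (P1)--(P4). The expected number of its excursions in a given set defines a measure with property \eqref{marginal}, which equals $\mu$ by Theorem~\ref{thm:traj}(a). This proves the last two statements of the theorem. It also shows that, almost surely, all excursions are regular, their endpoints do not accumulate, and none of them falls on a given time. By (P4), each creation is then preceded by an interval of positive length spent at $\emptyset$.

We claim that, given $Q_s=\emptyset$ at a fixed time with $p(s)>0$, the next excursion has law $K_s$. Take $t>s$ with $p>0$ on $[s,t]$, and let $h(t'):=\PPP(Q=\emptyset\text{ on }[s,t'])$. This function is continuous, with $h\le p$ and $h(s)=p(s)$. Fix a Borel set $\sB\subset\sT$ and a partition $s=s_0<\dots<s_n=t$, and put $\sB_i:=\sB\cap\{s_i<t_c\le s_{i+1}\}$. Let $E_i$ be the event that $Q_{s_i}=\emptyset$ and the next excursion after $s_i$ lies in $\sB_i$. Then $\PPP(E_i)\le\mu(\sB_i)$.

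For almost every path, $\sum_i1_{E_i}$ is at most the number of excursions in $\bigcup_i\sB_i$, with equality once the partition is fine enough. By dominated convergence, $\sum_i|\mu(\sB_i)-\PPP(E_i)|\to0$ as the mesh tends to zero. The Markov property at the times $s_i$ now gives
\begin{multline}\label{next}
\PPP\bigl(Q_s=\emptyset,\text{ the next excursion lies in $\sB$ and has }t_c\le t\bigr)\\
=\sum_i\frac{h(s_i)}{p(s_i)}\,\PPP(E_i)\ \longrightarrow\ \int_{\sB\cap\{s<t_c\le t\}}\frac{h(t_c)}{p(t_c)}\,\mu(\D X)\,.
\end{multline}
For $\sB=\sT$, this reads $h(s)-h(t)=\int_s^th\lambda_c/p$, so that $h(t)=p(s)S(s,t)$. Inserting this into \eqref{next} proves the claim on $\{t_c\le t\}$. Now let $t$ increase to the first zero of $p$ after $s$, where $h$ tends to $0$, or to $\infty$ if there is no such zero. The claim follows.

Finally, let $T$ be the time of the $n$-th annihilation after $\tau$, and work on $\{T<\infty\}$. Let $T_l$ be the first multiple of $2^{-l}$ after $T$. Apply the claim and the Markov property at each possible value of $T_l$. On the event that $Q=\emptyset$ on $[T,T_l]$, the next excursion then has conditional law $K_{T_l}$ given the history. By (P4), this event occurs for all large $l$. Since $p(T)>0$ almost surely, $K_{T_l}\to K_T$ in total variation. So the next excursion has conditional law $K_T$ given the history up to $T$. The initial excursion, if any, is $X^{\tau,Q_\tau}$. Hence the successive excursions after $\tau$ have the joint law prescribed in Section~\ref{sec:def}.
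\end{proof}

\subsection{Dependence of the Rate on the Angles}

We first specialize to the setting of \cite{HT22}. For $V=0$, the time evolution preserves the space $\widehat D$ of those $\psi\in D$ for which
\be\label{Dhat}
\psi^{(1)}(r\vomega)=\begin{pmatrix}\I\,u_1(r)\,\sigma_{\vomega}\xi\\u_2(r)\,\xi\end{pmatrix}
\ee
with scalar functions $u_1,u_2$. Here the radial motion can be integrated exactly, by the quantile rule familiar from one-dimensional Bohmian mechanics (see, e.g., \cite{CWS07}). To label rotated copies of a trajectory, let $\varphi_0\in[0,2\pi)$ be its azimuth at the time $t_c+\min\{1,(t_a-t_c)/2\}$.

\begin{cor}\label{cor:Dhat}
Let $V=0$ and $\psi_0\in\widehat D$. Along a regular trajectory with finite $t_c$, the polar angle is constant and
\be\label{quantile}
\Pi_t\bigl(|\vx|\le r(t)\bigr)=p(t_c)\,.
\ee
Such a trajectory is determined by $(t_c,\vartheta_0,\varphi_0)$. The rate of jumping at time $t$ to $\D\vartheta_0\,\D\varphi_0$ is
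\be\label{rateDhat}
\frac{2(1+q)B}{\pi}\,\frac{[-\Im(c_-^*c_+)]^+}{|\psi^{(0)}_t|^2}\,\sin\vartheta_0\,\D\vartheta_0\,\D\varphi_0\,.
\ee
\end{cor}

\begin{proof}
From \eqref{Dhat} we get $\eta'=0$, $\rho=|u_1|^2+|u_2|^2$, and
\[
\vj=2\,\Im(u_1^*u_2)\,\vomega+2\,\sgn(\tilde m_j)\,\Re(u_1^*u_2)\,\ve_3\times\vomega\,.
\]
So $\vartheta$ is constant, and $\dot r$ and $\dot\varphi$ depend only on $(t,r)$. Since $t\mapsto\psi_t$ is continuous in $\|\cdot\|_D$, the one-dimensional Sobolev embedding shows that $u_1,u_2$ are continuous in $(t,r)$ for $r>0$. By Proposition~\ref{prop:continuity}, $F(t,r):=\Pi_t(|\vx|\le r)$ is then $C^1$ for $r>0$, with $\partial_rF=4\pi r^2\rho$ and $\partial_tF=-4\pi r^2j_r$. Hence $F$ is constant along a regular trajectory, and letting $t\to t_c$ gives \eqref{quantile}.

The function $F(t,\cdot)$ is nondecreasing, and its derivative at $r(t)$ is positive for almost every $t$. So \eqref{quantile} determines $r(\cdot)$, and with it $\varphi(\cdot)$ up to a constant. By its uniqueness, $\mu$ is invariant under rotations about $\ve_3$. Therefore $\varphi_0$ is uniform given $(t_c,\vartheta_0)$, and \eqref{rateDhat} follows from \eqref{rate}.
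\end{proof}

\begin{rmk}
Formula \eqref{rateDhat} is the rate proposed in \cite{HT22}, except that the arXiv version of that paper has $+\Im(c_-^*c_+)$. The sign can be checked from \eqref{pdot}, which uses only the IBC and \eqref{action}: the vacuum loses probability when $\Im(c_-^*c_+)<0$. The constant in \eqref{phiasymp} also differs from the one printed there.
\end{rmk}

For general $\psi_0\in D$, a natural guess for the rate is the positive part of the radial current at the source, divided by $p$. This is the prescription of \cite{bohmibc} and \cite[Sec.~5.2]{HT22} in the cases treated there. It would give the total rate $\lambda_*/p$, where
\be
\lambda_*(t):=\lim_{r\to0}\int_{\SSS^2}r^2\,[j_r(t,r\vomega)]^+\,\D^2\vomega\,.
\ee

\begin{cor}\label{cor:angle}
At any time with $p>0$, the following holds.
\begin{itemize}
\item[(a)] If $\lambda_c>0$, then $\cos\vartheta_0$ is uniformly distributed at creation if and only if $b_3=0$.
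\item[(b)] Both $\lambda_c$ and $\lambda_a$ are positive if and only if $|b_3|>|A|$.
\item[(c)] We have $\lambda_c\le\lambda_*$, with strict inequality if and only if $|\vb|>\max\{|A|,|b_3|\}$.
\end{itemize}
For every $H$, each of the conditions $|b_3|>|A|$ and $|\vb|>\max\{|A|,|b_3|\}$ holds, together with $p>0$, on a time interval for suitable $\psi_0\in D$.
\end{cor}

\begin{proof}
Parts (a) and (b) follow from \eqref{rate} and \eqref{lambda}. For (c), integration along rays gives $\|w(r\,\cdot)\|_{L^2(\SSS^2)}\le r^{-1/2}\|\nabla w\|$. So $r^2\Theta\to0$ in $L^1(\SSS^2)$, and \eqref{jexp} yields $\lambda_*=N\Phi(|\vb|)$, whereas $\lambda_c=N\Phi(|b_3|)$. Here
\[
\Phi(s):=\int_{\SSS^2}[A+sz]^+\,\D^2\vomega=\begin{cases}4\pi[A]^+&\text{for }0\le s\le|A|\,,\\ \pi(A+s)^2/s&\text{for }s>|A|\,.\end{cases}
\]
This function is continuous, constant on $[0,|A|]$, and strictly increasing afterwards, which proves (c).

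For the last statement, choose $\psi_0$ with $w=0$, $c_-\neq0$ and $\eta=\ell c_-\xi$, where $\ell\in\RRR$ is such that $a_1+\ell a_2\ne0$. Define $\psi^{(0)}$ by \eqref{IBC} and normalize. Then $p(0)>0$ and $A(0)=0$. The choice $\eta'=c_-\xi$ gives $\vb(0)=2q\,\sgn(\tilde m_j)|c_-|^2\ve_3$, and the choice $\eta'=c_-\sigma_1\xi$ gives $\vb(0)=2q|c_-|^2\ve_1$. By Lemma~\ref{lem:holder}, the strict inequalities persist for small $|t|$.
\end{proof}

In the first of these two examples, at $t=0$ the source emits into one hemisphere and absorbs from the other, although $\dot p=0$. In the second, the creation rate at $t=0$ is zero, although $\lambda_*>0$. The outward flux on one side of a small sphere is then carried by orbiting particles, which cross the sphere inward again half a turn later.

\section{Conclusions}
\label{sec:conclusion}

For the Dirac Hamiltonians with IBC of \cite{HT20}, we have shown that the properties (P1)--(P4) define a unique process for every wave function in the domain. The frozen-field approximation of \cite{HT22} is not needed, and the spirals that it predicts are those of the true trajectories. The isotropy of the creation law, in contrast, is special. In general the rate is \eqref{rate}, the positive part of the azimuthal average of the radial current divided by $|\psi^{(0)}|^2$. External potentials without spherical symmetry generally mix the angular momentum sectors, so the general formula is the relevant one in their presence.

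Some questions remain. We have determined only the leading terms of the trajectories near the source, and we make no claim about the subleading terms computed in \cite{HT22} for the frozen field. Outside $\widehat D$, the distribution over the trajectories with given $(t_c,\vartheta_0)$ is fixed by $\mu$, but we have not expressed it through an explicit phase variable. It would also be interesting to carry the method over to the models of \cite{bohmibc,HPT24} and to more than one particle.

\end{document}
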